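\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\epsilon}
\newcommand{\vp}{\varphi}
\newcommand{\cC}{\mathcal C}
\newcommand{\cP}{\mathcal P}
\newcommand{\cL}{\mathcal L}
\title[Distributional solutions to the filtration equation]{The role of the sign in the regularity of distributional solutions to the filtration equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study solutions to
\[\partial_t u=\Delta\vp(u),\qquad \vp\ \text{continuous and non-decreasing},\]
assuming only that $u$ and $\vp(u)$ are locally integrable. Dahlberg and Kenig proved that the non-negative ones are continuous when $\vp(u)=u^m$, $m>1$, and the case of a general nonlinearity remained open. We show that for $N\ge3$ all non-negative solutions are locally bounded if and only if $\vp^{-N/(N-2)}$ is integrable at infinity. Continuity follows in the whole slow and supercritical fast diffusion classes. For every $\vp$ we also prove a comparison principle with arbitrary finite non-negative measures as data. The sign condition cannot be dropped: for each $m\neq1$ the signed equation has non-trivial solutions with compact support in space-time. The bounds rest on an integral Harnack-type inequality whose constant is independent of $\vp$.
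\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Omega\subset\R^N$ be open and let $T>0$. We are concerned with the filtration equation
\begin{equation}\label{EQ}
\partial_tu-\Delta\vp(u)=0\qquad\text{in }\ \Omega_T=\Omega\times(0,T),
\end{equation}
under the standing assumption
\begin{equation}\label{phi}
\vp:[0,\infty)\to[0,\infty)\ \text{ is continuous and non-decreasing},\qquad \vp(0)=0.
\end{equation}
This covers the porous medium and fast diffusion equations and the enthalpy form of the Stefan problem (see \cite{DaK,Vaz}). The equation has a meaning as soon as $u$ and $\vp(u)$ belong to $L^1_{loc}(\Omega_T)$, and we then speak of a \emph{distributional solution}.

For the heat equation, Weyl's lemma states that distributional solutions are smooth. The nonlinear theory starts from stronger hypotheses: solutions are taken to be bounded, or of finite energy, or limits of smooth ones. In particular, the theory of initial traces of Dahlberg and Kenig \cite{DK86,DK88} is built for \emph{continuous} solutions. It applies to nonlinearities $\vp\in C^1(0,\infty)$ that satisfy, for some $a\in(0,1)$,
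\begin{equation}\label{DKclass}
a\le\frac{s\vp'(s)}{\vp(s)}\le\frac1a\quad\text{for } s>0,\qquad\qquad \frac{s\vp'(s)}{\vp(s)}\ge\frac{N-2}{N}+a\quad\text{for large } s,
\end{equation}
and are either uniformly superlinear or uniformly sublinear at infinity. In \cite{DK93} the same authors proved that the continuity assumption is redundant for non-negative solutions when $\vp(s)=s^m$, $m>1$. Their argument is tied to pure powers, and the monograph \cite{DaK} leaves open the following question.
\begin{quote}
\emph{Are non-negative distributional solutions to \eqref{EQ} continuous when $\vp$ is not a power?}
\end{quote}

We prove that the answer is affirmative for all $\vp$ as in \eqref{DKclass}. More precisely, for $N\ge 3$ and any $\vp$ as in \eqref{phi}, all non-negative distributional solutions are locally bounded if and only if
\[\int^\infty\vp(s)^{-\frac N{N-2}}\,ds<\infty .\]
We also show that for solutions of variable sign the answer is negative, already for $\vp(s)=|s|^{m-1}s$ and for every $m\ne1$.

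Since $\vp$ has no homogeneity, the passage from integral to pointwise bounds needs an estimate that does not depend on $\vp$. We use the following one (Theorem \ref{harnack}).

\medskip
\noindent\fbox{\begin{minipage}{.97\textwidth}\small
\textbf{Integral Harnack-type inequality}\smallskip

Let $\vp$ be smooth with $\vp'>0$, and let $u\ge0$ be a smooth solution to \eqref{EQ} in $\overline B_{4\rho}\times[t_1,t_2]$. Then, for a constant $\gamma_o$ that depends only on $N$,
\[\sup_{B_\rho}u(\cdot,t_2)+\frac1{\rho^2}\int_{t_1}^{t_2}\sup_{B_\rho}\vp(u)\,dt\le\gamma_o\sup_{B_{4\rho}}u(\cdot,t_1)+\frac{\gamma_o}{\rho^2}\int_{t_1}^{t_2}\fint_{B_{4\rho}}\vp(u)\,dxdt .\]
\end{minipage}}

\subsection*{Novelty and Significance}

\subsubsection*{Origins}
The closest results are those of \cite{DK93,DK93b} for the porous medium equation and of \cite{AK,Kor} for $\vp(s)=(s-1)_+$. The local bounds of Herrero and Pierre \cite{HP} for fast diffusion concern solutions with an integrable time derivative. The integral condition above was found by B\'enilan and Berger \cite{BB}, as the criterion for the global $L^1$-$L^\infty$ smoothing of semigroup solutions. Here it is shown to govern all local distributional solutions.

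As for uniqueness, Brezis and Crandall \cite{BC} treat bounded solutions. Pierre \cite{Pie} treats measures as initial data, for solutions that are bounded at positive times, and \cite{DK93b} deals with pure powers in a cylinder. Solutions with a measure on the right-hand side are constructed in \cite{Luk}. We are not aware of an earlier comparison principle in the full class $u,\vp(u)\in L^1$ for a general $\vp$, nor of one for general measure sources.

\subsubsection*{The role of intrinsic geometry}
Our gradient estimate follows, and our sup-estimates resemble, those that Ciani, Henriques and Skrypnik \cite{CHS} use for anisotropic fast diffusion. There, gradients are controlled by $L^1$ quantities through negative powers of the solution, a device going back to \cite{DH}. The lack of homogeneity is absorbed by letting the \emph{spatial} geometry depend on the size of the solution. This gives homogeneous integral Harnack-type inequalities, and from them sup-bounds.

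In \cite{CHS} one scaling factor serves the whole cylinder. A general $\vp$ may behave differently at each level, so we let the radius of the cut-off function depend on the level and on time. The resulting inequality is linear in the pair $(u,\vp(u))$. We then apply it in cylinders of radius comparable to $M^{-1/2}$ and length comparable to $1/\vp(M/4\gamma_o)$, where $M$ is the size of $u$.

\subsubsection*{Applications and Future Perspectives}
The continuity hypothesis can now be removed from the theory in \cite{DK86,DK88}. Two questions are not settled here. For $N\le2$ our condition for boundedness covers every power growth, but we do not claim that it is necessary. For solutions of variable sign, we do not determine the exact integrability that restores regularity.

\subsection*{Method}
As in \cite{Pie,DK93}, we work with Green potentials. Our first step is a maximum principle for functions whose time derivative and Laplacian are merely integrable. Its proof resembles that of the parabolic Aleksandrov estimate \cite{Tso}, with the solution to an obstacle problem in place of the convex envelope. It compares any non-negative solution with a bounded one, and this is where the sign is used. Repeating Pierre's time shift along a grid, we reach the full comparison principle. Every distributional solution is then a limit of smooth ones, and it remains to bound these uniformly.

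The computation on level sets in Section \ref{S:harnack} borrows from Talenti's method \cite{Tal}. The sign-changing solutions are built with the staircase laminates of \cite{Far,AFS}, which Colombo and Tione \cite{CT} used for very weak solutions to the elliptic $p$-Laplace equation.

\subsection*{Structure of the paper}
Section \ref{S:main} contains the statements and Section \ref{S:setting} the definitions. We prove the comparison principle in Section \ref{S:comp} and the Harnack-type inequality in Section \ref{S:harnack}. Section \ref{S:sup} deals with the sup-estimate and its optimality, and Section \ref{S:sign} with solutions of variable sign. Standard tools are collected in the Appendix.

\section{Main Results and Applications}\label{S:main}

Let $D\subset\R^N$ be a smooth bounded domain. Given finite non-negative measures $u_0$ on $D$, $\mu$ on $D_T$ and $g$ on $\partial D\times(0,T)$, consider
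\begin{equation}\label{CD}
\begin{cases}
\partial_tu-\Delta\vp(u)=\mu&\text{in }D_T,\\
\vp(u)=g&\text{on }\partial D\times(0,T),\\
u(\cdot,0)=u_0&\text{in }D.
\end{cases}
\end{equation}
Solutions are non-negative and satisfy only $u,\vp(u)\in L^1(D_T)$; see Definition \ref{def}. The first two theorems hold for every $\vp$ as in \eqref{phi}.

\begin{theorem}[Comparison principle]\label{comparison}
Let $u_1,u_2$ be solutions to \eqref{CD} whose data satisfy $u_{0,1}\le u_{0,2}$, $\mu_1\le\mu_2$ and $g_1\le g_2$. Then $u_1\le u_2$ a.e. in $D_T$. In particular, \eqref{CD} has at most one solution.
\end{theorem}

\begin{theorem}[Approximation and gradient estimate]\label{gradient}
Let $u$ be a non-negative distributional solution to \eqref{EQ}. Then $u$ is locally the increasing limit of bounded solutions, and
\[(1+\vp(u))^{\frac{1-\alpha}2}\in L^2_{loc}(0,T;W^{1,2}_{loc}(\Omega))\qquad\text{for all }\alpha\in(0,1).\]
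\end{theorem}

Next we introduce the growth condition
\begin{equation}\label{growth}
\int^\infty\frac{ds}{\vp(s)^q}<\infty,\qquad\text{where}\quad
\begin{cases}q=\frac N{N-2}&\text{if }N\ge3,\\ q\in(1,\infty)\text{ is some number}&\text{if }N\le2.\end{cases}
\end{equation}

\begin{theorem}[$L^1$-$L^\infty$ estimate and continuity]\label{main}
Assume \eqref{phi} and \eqref{growth}, and let $u$ be a non-negative distributional solution to \eqref{EQ}. If
\[Q=B_{4\rho}(x_o)\times(t_o-4\tau,t_o)\Subset\Omega_T\qquad\text{and}\qquad\iint_Q\big(u+\vp(u)\big)\,dxdt\le\mathcal M,\]
then
\begin{equation}\label{supest}
\sup_{B_\rho(x_o)\times(t_o-\tau,t_o)}u\le C(N,\vp,\rho,\tau,\mathcal M).
\end{equation}
Moreover $\vp(u)\in L^2_{loc}(0,T;W^{1,2}_{loc}(\Omega))$. If in addition $\vp$ is locally bi-Lipschitz on $(0,\infty)$, then $u$ has a continuous representative.
\end{theorem}

\begin{theorem}[Optimality of the growth condition]\label{necessity}
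Let $N\ge3$. If $\vp$ satisfies \eqref{phi} but not \eqref{growth}, there is a non-negative distributional solution to \eqref{EQ} in $B_1\times(0,1)$ that is not locally bounded.
\end{theorem}

Finally, for $m>0$ we set
\begin{equation}\label{pm}
p_m=\sup_{\lambda>0}\bigg(\frac{m\lambda^m}{1+\lambda^m}+\frac1{1+\lambda}\bigg).
\end{equation}
Taking $\lambda$ large if $m>1$, and small if $m<1$, one sees that $p_m>\max\{1,m\}$ whenever $m\ne1$.

\begin{theorem}[Solutions of variable sign]\label{signed}
Let $m>0$, $m\ne1$, and $\max\{1,m\}<p<p_m$. There is a non-zero $u\in L^p(\R^{N+1})$, with compact support, such that
\[\partial_tu=\Delta(|u|^{m-1}u)\qquad\text{in }\mathcal D'(\R^{N+1}).\]
It is essentially unbounded both from above and from below.
\end{theorem}

\subsection*{The classes of Dahlberg and Kenig}
If \eqref{DKclass} holds, then $\vp$ is locally bi-Lipschitz on $(0,\infty)$, and $\vp(s)\ge c\,s^{a+(N-2)_+/N}$ for large $s$. Hence \eqref{growth} holds, and by Theorem \ref{main} every non-negative distributional solution is continuous. This answers the question in the Introduction.

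\subsection*{One-sided bounds}
Let $\vp(s)=|s|^{m-1}s$ with $m>(N-2)_+/N$, and let $u\ge-c$ be a distributional solution. Then $u+c$ solves \eqref{EQ} with the nonlinearity $\vp(s-c)-\vp(-c)$, which satisfies \eqref{phi} and \eqref{growth}. Thus a bound on one side implies a local bound on the other. By Theorem \ref{signed}, for $m\neq1$ both bounds may fail together, and so may uniqueness for the Cauchy problem with zero datum.

\section{Functional Setting and Notation}\label{S:setting}

\subsection*{Functional Setting}
Let $G$, $\cP$ and $S_\e=e^{\e\Delta}$ be the Green operator, the Poisson operator and the Dirichlet heat semigroup of $D$. For $\e>0$ the operator $S_\e$ is positive and commutes with $G$. It maps $L^1(D)$ continuously into the functions of $C^2(\overline D)$ that vanish on $\partial D$, and it tends strongly to the identity in $L^1(D)$ as $\e\to0$.

Let $\cC$ be the closed cone of non-negative superharmonic functions in $L^1(D)$. We use three classical facts.
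\begin{itemize}
\item[(C1)] If $h\in\cC$, then $S_\e h\le h$. Hence $S_\e h$ is non-increasing in $\e$, and $-\Delta S_\e h\ge0$.
\item[(C2)] A subset of $\cC$ dominated by an integrable function is relatively compact in $L^1(D)$.
\item[(C3)] Let $h_i\in\cC$ converge to $h$ in $L^1(D)$, and let $h\ge\phi$, where $\phi\in C(\overline D)$ vanishes on $\partial D$. Then for each $\delta>0$ we have $h_i\ge\phi-\delta$ for large $i$.
\end{itemize}
To check (C3), use $h_i\ge0$ near $\partial D$, and the mean value inequality on balls of a small fixed radius elsewhere.

To the data of \eqref{CD} we associate the function
\[H(t)=Gu_0+G\big[\mu(\cdot\times(0,t])\big]+\cP\big[g(\cdot\times(0,t])\big]\quad\text{for }t>0,\qquad H(t)=0\quad\text{for }t\le0 .\]
It satisfies
\begin{equation}\label{incr}
H(t)-H(s)\in\cC\qquad\text{whenever }s<t<T.
\end{equation}

\begin{definition}\label{def}
A solution to \eqref{CD} is a function $u\ge0$ with $u,\vp(u)\in L^1(D_T)$ such that
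\begin{equation}\label{P}
Gu(t)+V(t)=H(t)\quad\text{for a.e. }t,\qquad\text{where}\quad V(t)=\int_0^t\vp(u(\cdot,s))\,ds.
\end{equation}
We extend $u$ by zero to $t\le0$. A time $t$ is \emph{good} if $0\le u(t)\in L^1(D)$ and \eqref{P} holds at $t$.
\end{definition}

The usual very weak formulation of \eqref{CD} reads
\[-\iint_{D_T}\big(u\,\partial_t\psi+\vp(u)\Delta\psi\big)dxdt=\int\psi(\cdot,0)\,du_0+\iint\psi\,d\mu-\iint\partial_n\psi\,dg,\]
for smooth $\psi$ vanishing on the lateral boundary and at $t=T$. The choice $\psi=\xi(t)G\zeta$, with $\zeta\in C^\infty_c(D)$, gives \eqref{P}. Thus all very weak solutions are covered. If $u$ is bounded and $H$ is continuous in time, then $u$ has a weakly continuous representative, for which every time is good.

We regularize $\vp$ as follows. Extend it by zero to $s<0$, take a mollifier $\eta_j\ge0$ supported in $(0,1/j)$, and set
\[\vp_j(s)=\int\big(\vp(s+\theta)-\vp(\theta)\big)\eta_j(\theta)\,d\theta+\big(\vp(1/j)+1/j\big)s .\]
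These functions are smooth and unbounded, converge to $\vp$ locally uniformly, and satisfy
\begin{equation}\label{phij}
\vp_j(0)=0,\qquad\vp_j'\ge 1/j,\qquad\vp_j\ge\vp\ \text{ on }[1,\infty).
\end{equation}
We call the data \emph{bounded} if $u_0$, $\mu$, $g$ are bounded functions and $g\le\vp(k)$ for some $k\ge1$. By cutting off and mollifying, we approximate them in $L^1$ by smooth, non-negative, compactly supported data. This operation preserves the order and does not increase the suprema. The next lemma is proved in the Appendix.

\begin{lemma}\label{regular}
For bounded data, let $u_j\in C^\infty(\overline{D_T})$ solve \eqref{CD} with $\vp_j$ and the regularized data. Along a subsequence, $u_j$ converges weakly$^*$ in $L^\infty(D_T)$ to a bounded solution $u$ to \eqref{CD}, and $\vp_j(u_j)\to\vp(u)$ in $L^2(D_T)$. Ordered data give ordered limits along a common subsequence. If $g=0$, then $\|u(t)\|_1\le\|u_0\|_1+\|\mu\|_1$ for a.e. $t$.
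\end{lemma}

\subsection*{Notation}
\begin{itemize}
\item[] Suprema are essential suprema, $u(t)$ stands for $u(\cdot,t)$, and $a_+=\max\{a,0\}$.
\item[] The letter $\gamma$ denotes positive constants that may change from line to line. Unless stated otherwise they depend only on $N$.
\end{itemize}

\section{Proof of the comparison principle}\label{S:comp}

\subsection*{A maximum principle with integrable derivatives}

\begin{lemma}\label{MP}
Let $z\in W^{1,1}(0,\tau;L^1(D))$ and $a,b\in L^1(D\times(0,\tau))$ satisfy
\[z(0)\le0,\qquad\partial_tz\le a,\qquad Gb(t)-z(t)\in\cC\quad\text{for a.e. }t.\]
Suppose that $a_+b_+=0$ a.e., and that one of $a_+$, $b_+$ is bounded. Then $z(t)\le0$ for all $t\in[0,\tau]$.
\end{lemma}

\begin{proof}
The function $z_\e=S_\e z$ belongs to $W^{1,1}(0,\tau;C^2(\overline D))$ and vanishes on $\partial D$. By the positivity of $S_\e$ and (C1),
\[z_\e(0)\le0,\qquad\partial_tz_\e\le S_\e a_+,\qquad-\Delta z_\e\le S_\e b_+ .\]
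For each $t$, let $R_t$ be the minimizer in the obstacle problem
\[E(t)=\min\Big\{\frac12\int_D|\nabla R|^2dx\ :\ R\in W^{1,2}_o(D),\ R\ge z_\e(t)\Big\}.\]
The function $\nu_t=-\Delta R_t$ vanishes a.e. outside $\{R_t=z_\e(t)\}$, and it obeys the Lewy--Stampacchia inequality $0\le\nu_t\le(-\Delta z_\e(t))_+$ (see \cite[Chap.~IV]{KS}). By convexity, and since $R_s\ge z_\e(s)$, for all $s,t$ we have
\[E(t)-E(s)\le\int_D\nabla R_t\cdot\nabla(R_t-R_s)\,dx=\int_D\nu_t(R_t-R_s)\,dx\le\int_D\nu_t\big(z_\e(t)-z_\e(s)\big)dx .\]
The functions $\nu_t$ are bounded uniformly in $t$. Hence $E$ is absolutely continuous, and $E'(t)\le\int_D\nu_t\,\partial_tz_\e\,dx$ for a.e. $t$. Since $E(0)=0$, Poincar\'e's inequality gives
\[\int_D(z_\e(t))_+^2\,dx\le C(D)E(t)\le C(D)\int_0^\tau\!\!\int_D(S_\e a_+)(S_\e b_+)\,dxds .\]
As $\e\to0$, both factors converge in $L^1$ and one of them stays bounded. The last integral therefore tends to $\iint a_+b_+=0$.
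\end{proof}

Two unbounded solutions cannot be compared directly with Lemma \ref{MP}. We place a bounded solution between them, at the price of a shift in time.

\begin{lemma}\label{step}
Let $u,\tilde u$ be two solutions, with associated functions $(H,V)$ and $(\tilde H,\tilde V)$. Let $t$ be a good time for $u$, let $0<\tau<T-t$ and $\delta\ge0$, and let $f$ be bounded with $0\le f\le u(t)$. If
\[Gf\le\tilde H(t)-\tilde V(t-\tau)+\delta,\]
then
\[Gf+V(t)-V(t+\tau)\le\tilde H(t)-\tilde V(t)+\delta .\]
\end{lemma}

\begin{proof}
Let $w$ be a bounded solution in $D\times(0,\tau)$ with initial datum $f$ and with $\mu=0$, $g=0$. Set $W(s)=\int_0^s\vp(w)$, so that $Gw(s)=Gf-W(s)$.

First we apply Lemma \ref{MP} to
\[z(s)=W(s)-V(t+s)+V(t),\qquad a=\vp(w)-\vp(u(t+\cdot)),\qquad b=u(t+\cdot)-w.\]
By \eqref{P} and \eqref{incr}, $Gb-z=G(u(t)-f)+H(t+s)-H(t)\in\cC$. The monotonicity of $\vp$ gives $a_+b_+=0$, and $a_+$ is bounded because $\vp(u)\ge0$. Hence $W(\tau)\le V(t+\tau)-V(t)$.

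Then we apply it to
\[z(s)=Gf-W(s)-\tilde H(t)+\tilde V(t-\tau+s)-\delta,\]
with $a=\vp(\tilde u(t-\tau+\cdot))-\vp(w)$ and $b=w-\tilde u(t-\tau+\cdot)$. Here $z(0)\le0$ by assumption, and $Gb-z=\tilde H(t)-\tilde H(t-\tau+s)+\delta\in\cC$. Again $a_+b_+=0$, and $b_+$ is bounded because $\tilde u\ge0$. Hence $Gf-W(\tau)\le\tilde H(t)-\tilde V(t)+\delta$. The two inequalities give the claim.
\end{proof}

\subsection*{Proof of Theorem \ref{comparison} concluded}
Almost every $t\in(0,T)$ has the property that all its rational translates below $T$ are good for $u_1$ and $u_2$. Fix such a $t$ and a rational $\tau\in(0,T-t)$. Consider the grid
\[t_n=t+(n-n_o)\tau,\qquad n=0,\dots,n_o+1,\]
with $n_o$ so large that $t_1<0$.

Let $u$ be either of the two solutions. For $\e>0$ define
\[\mu^\e=-\frac1\tau\,\Delta S_\e\big(H(t_{n+1})-H(t_n)\big)\qquad\text{in }D\times(t_n,t_{n+1}),\quad 0\le n\le n_o,\]
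and $\mu^\e=0$ at later times. This function is bounded, and it is non-negative by \eqref{incr} and (C1). Let $u^\e$ be a solution given by Lemma \ref{regular} that starts from zero at time $t_0$, with source $\mu^\e$ and zero lateral datum. Its associated functions $H^\e,V^\e$ are computed from the time $t_0$, and $H^\e(t_n)=S_\e H(t_n)$.

The functions $H^\e(t_n)-V^\e(t_n)=Gu^\e(t_n)$ lie in $\cC$ and are dominated by $H(t_n)$. By (C2), along a sequence $\e\to0$ we have $V^\e(t_n)\to V_n$ in $L^1(D)$ for every $n$. We claim that
\begin{equation}\label{sandwich}
V(t-\tau)\le V_{n_o}\le V(t+\tau).
\end{equation}

\subsubsection*{The lower bound}
We show by induction that
\begin{equation}\label{ind}
H^\e(t_n)-V^\e(t_n)\le H(t_n)-V(t_{n-1}),\qquad1\le n\le n_o .
\end{equation}
For $n=1$ both sides vanish. Suppose \eqref{ind} holds for some $n<n_o$. Lemma \ref{step}, for the pair $(u^\e,u)$ with $f=u^\e(t_n)$ and $\delta=0$, gives
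\[H^\e(t_n)-V^\e(t_{n+1})\le H(t_n)-V(t_n).\]
By (C1), $H^\e(t_{n+1})-H^\e(t_n)\le H(t_{n+1})-H(t_n)$. Adding the two inequalities we get \eqref{ind} for $n+1$. The lower bound follows by taking $n=n_o$ and $\e\to0$.

\subsubsection*{The upper bound}
We show by induction that $V_{n-1}\le V(t_n)$ for $1\le n\le n_o+1$. For $n=1$ both sides vanish. Suppose this holds for some $n\le n_o$, and let $f=\min\{u(t_n),k\}$. Then
\[Gf\le H(t_n)-V(t_n)\le H(t_n)-V_{n-1}=\lim_{\e\to0}\big(H^\e(t_n)-V^\e(t_{n-1})\big).\]
The functions under the limit belong to $\cC$, while $Gf$ is continuous and vanishes on $\partial D$. By (C3), for each $\delta>0$ and small $\e$, Lemma \ref{step} applies to the pair $(u,u^\e)$. Letting $\e\to0$ and then $\delta\to0$, we find
\[Gf+V(t_n)-V(t_{n+1})\le H(t_n)-V_n .\]
As $k\to\infty$, $Gf+V(t_n)$ increases to $H(t_n)$. Hence $V_n\le V(t_{n+1})$, and \eqref{sandwich} is proved.

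\subsubsection*{Conclusion}
We perform this construction for $u_1$ and $u_2$ along a common sequence. The data are ordered, so $H_2-H_1$ satisfies \eqref{incr}, and $\mu^\e_1\le\mu^\e_2$. We may therefore take $u^\e_1\le u^\e_2$, so that $G(u_2^\e(t)-u_1^\e(t))\in\cC$. In the limit,
\[\big(H_2(t)-V_{2,n_o}\big)-\big(H_1(t)-V_{1,n_o}\big)\in\cC .\]
By \eqref{sandwich}, $V_{i,n_o}\to V_i(t)$ in $L^1(D)$ as $\tau\to0$. Thus $G(u_2(t)-u_1(t))$ is superharmonic, which means $u_1(t)\le u_2(t)$.\qed

\subsection*{Proof of Theorem \ref{gradient}}
Let $Q$ and $\mathcal M$ be as in Theorem \ref{main}. The space-time mollifications $u_\e$ of $u$ and $v_\e$ of $\vp(u)$ satisfy $\partial_tu_\e=\Delta v_\e$. Along a subsequence they converge in $L^1$ on almost every time slice of $Q$, and on almost every lateral surface $\{|x-x_o|=R\}$. We choose such a slice $t_*\in(t_o-4\tau,t_o-3\tau)$ and such a radius $R\in(3\rho,4\rho)$, and we set $D=B_R(x_o)$, $u_0=u(t_*)$ and $g=\vp(u)|_{\partial D\times(t_*,t_o)}$. By Chebyshev's inequality we can also require
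\begin{equation}\label{datasize}
\|u_0\|_1\le 2\mathcal M/\tau,\qquad\|g\|_1\le2\mathcal M/\rho .
\end{equation}
We integrate the identity $G\partial_tu_\e=-v_\e+\cP v_\e$ in time and pass to the limit. This shows that $u$ solves \eqref{CD} in $D\times(t_*,t_o)$ with data $u_0$, $g$ and $\mu=0$.

Let $u^k$ be the solution given by Lemma \ref{regular} for the data $\min\{u_0,k\}$ and $\min\{g,\vp(k)\}$. Theorem \ref{comparison} gives $u^k\le u^{k+1}\le u$. By monotone convergence, $\lim_ku^k$ is a solution with the same data as $u$. Hence
\begin{equation}\label{monotone}
u^k\uparrow u\qquad\text{a.e. in }D\times(t_*,t_o).
\end{equation}
We write the energy estimate \eqref{negative} for the smooth approximations of $u^k$. Letting $j\to\infty$ and then $k\to\infty$, we conclude by weak lower semicontinuity.\qed

\section{Proof of the integral Harnack estimate}\label{S:harnack}

\begin{theorem}\label{harnack}
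Let $\vp$ be smooth, with $\vp(0)=0$ and $\vp'>0$. Let $u\ge0$ be a smooth solution to \eqref{EQ} in $\overline B_{4\rho}\times[t_1,t_2]$, and put $v=\vp(u)$. There is $\gamma_o=\gamma_o(N)\ge1$ such that
\begin{equation}\label{H}
\rho^2\sup_{B_\rho}u(t_2)+\int_{t_1}^{t_2}\sup_{B_\rho}v(t)\,dt\le\gamma_o\bigg(\rho^2\sup_{B_{4\rho}}u(t_1)+\int_{t_1}^{t_2}\fint_{B_{4\rho}}v\,dxdt\bigg).
\end{equation}
\end{theorem}

By scaling we take $\rho=1$. We first prove the estimate with an error term.

\begin{lemma}\label{pre}
For every $\Lambda\ge1$,
\begin{equation}\label{preH}
\frac12\sup_{B_2}u(t_2)+\Lambda\int_{t_1}^{t_2}\sup_{B_2}v\,dt\le2\sup_{B_4}u(t_1)+\gamma\int_{t_1}^{t_2}\sup_{B_4}v\,dt+\gamma\Lambda^{N+1}\int_{t_1}^{t_2}\!\!\int_{B_4}v\,dxdt .
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: intrinsic cut-off functions.}
Let $d(x)=\min\{2,4-|x|\}$ in $B_4$. For an integer $n\ge2$, let
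\[F(y)=y_+^3\,(1-y)^{-2N}\qquad\text{for }y\le1-1/n,\]
and continue $F$ to the right by its second order Taylor polynomial. Then $F$ is convex, non-decreasing and of class $C^2$, and $F'(1)\to\infty$ as $n\to\infty$. Moreover
\begin{equation}\label{F}
F''\le\gamma\big(1+(F')^{1+\frac1{2N}}\big),
\end{equation}
with $\gamma$ independent of $n$. Indeed, on $[\frac12,1-\frac1n]$ the functions $F'$ and $F''$ are comparable to $(1-y)^{-2N-1}$ and $(1-y)^{-2N-2}$. Further to the right, $F''$ is constant and $F'$ increases.

Fix a time $t$. For $k\ge0$ let $E_k=\{x\in B_4:v(x,t)>k\}$, and let $s(k)\in[0,2)$ be the unique solution to
\begin{equation}\label{sk}
s(k)=\int_{E_k}F'\big(d-s(k)\big)\,dx .
\end{equation}
The function $s(\cdot)$ is non-increasing, and it is positive for $k<\sup_{B_4}v(t)$. Since $d=2$ on $B_2$,
\begin{equation}\label{detect}
F'(1)\,|E_k\cap B_2|\ge1\quad\Longrightarrow\quad s(k)\ge1 .
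\end{equation}
At the level $k$ we shall use the cut-off function $F(d-s(k))$, which is supported in $\overline B_{4-s(k)}$.

\smallskip
\emph{Step 2: the parabolic term.}
Define the Lipschitz function
\[\Phi(t)=\int_0^2\min_{l\ge0}\Big\{\int_{B_4}(u(t)-l)_+F'(d-\sigma)\,dx+\sigma l\Big\}\,d\sigma .\]
Choosing $l=\sup_{B_4}u(t)$ on one hand, and keeping only $\sigma\le1$ on the other, we get
\begin{equation}\label{Phibounds}
\frac12\min_{l\ge0}\Big\{F'(1)\int_{B_2}(u(t)-l)_+dx+l\Big\}\le\Phi(t)\le2\sup_{B_4}u(t).
\end{equation}
The left-hand side tends to $\frac12\sup_{B_2}u(t)$ as $n\to\infty$.

The minimum in the definition of $\Phi$ is attained at
\[l(\sigma)=\min\Big\{l\ge0:\int_{\{u(t)>l\}}F'(d-\sigma)\,dx\le\sigma\Big\}=\min\big\{l\ge0:s(\vp(l))\le\sigma\big\}.\]
We use this same $l(\sigma)$ as a competitor at later times. Since $\partial_tu=\Delta v$ vanishes a.e. on each level set of $v(t)$, for a.e. $t$ we obtain
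\[\Phi'(t)\le\int_0^2\!\!\int_{\{u(t)>l(\sigma)\}}\Delta v\;F'(d-\sigma)\,dxd\sigma=\int_{B_4}\Delta v\;F\big(d-s(v)\big)\,dx .\]
In the last equality we integrated in $\sigma$ over $(s(v),2)$. We also discarded $\{v=0\}$ and the countably many level sets at which $s$ jumps.

\smallskip
\emph{Step 3: the elliptic term.}
Replace $s$ by a mollification $s_\e$ and integrate by parts:
\[\int_{B_4}\Delta v\,F(d-s_\e(v))\,dx\le\int_{B_4}\Big(-|s_\e'(v)|\,|\nabla v|^2+|\nabla v|\Big)F'(d-s_\e(v))\,dx .\]
We apply the coarea formula and let $\e\to0$. As $s_\e'\to s'$ a.e., Fatou's lemma yields
\begin{equation}\label{levels}
\Phi'(t)\le-\int_0^{\sup_{B_4}v(t)}\bigg(|s'(k)|\int_{\{v=k\}}|\nabla v|\,F'\,d\mathcal H^{N-1}-P(k)\bigg)dk .
\end{equation}
Here and below $F'$ and $F''$ are evaluated at $d-s(k)$, and
\[P(k)=\int_{\{v=k\}}F'\,d\mathcal H^{N-1},\qquad Y(k)=\int_{E_k}F''\,dx,\qquad X(k)=\|F'\|_{L^{\frac N{N-1}}(E_k)} .\]
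By Sard's theorem, a.e. $k$ is a regular value of $v(t)$. At such a value we may differentiate \eqref{sk}, which gives
\[|s'(k)|\,(1+Y(k))=\int_{\{v=k\}}\frac{F'}{|\nabla v|}\,d\mathcal H^{N-1}.\]
By the Cauchy--Schwarz inequality, the integrand in \eqref{levels} is at least $P^2/(1+Y)-P$.

\smallskip
\emph{Step 4: absorption on each level.}
Sobolev's inequality for the $BV$ function $\chi_{E_k}F'$ gives $X\le\gamma(P+Y)$. From \eqref{F}, H\"older's inequality and \eqref{sk},
\[Y\le\gamma+\gamma\Big(\int_{E_k}F'\,dx\Big)^{\frac{N+1}{2N}}X^{\frac12}\le\gamma\big(1+X^{\frac12}\big).\]
Hence $X\le\gamma(1+P)$ and $1+Y\le\gamma(1+P)^{1/2}$, so that
\[\frac{P^2}{1+Y}-P\ge P-\gamma\ge\frac X\gamma-\gamma .\]
If $s(k)\ge1$, then \eqref{sk} gives $1\le X|E_k|^{1/N}$, and therefore $X/\gamma\ge\Lambda-\gamma^N\Lambda^{N+1}|E_k|$. Inserting these bounds in \eqref{levels} we arrive at
\[\Phi'(t)\le-\Lambda\,\big|\{k>0:s(k)\ge1\}\big|+\gamma\sup_{B_4}v(t)+\gamma\Lambda^{N+1}\int_{B_4}v(t)\,dx .\]
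The constants do not depend on $n$. We integrate in time and let $n\to\infty$. Then \eqref{detect}, \eqref{Phibounds} and Fatou's lemma give \eqref{preH}.
\end{proof}

\subsection*{Proof of Theorem \ref{harnack} concluded}
We remove the error term by the covering argument of Simon \cite{Sim}. Set
\[\Sigma(y,r)=\int_{t_1}^{t_2}\sup_{B_r(y)}v\,dt,\qquad\Sigma^*=\sup_{B_{4r}(y)\subset B_4}r^N\Sigma(y,r),\qquad\mathcal I=\sup_{B_4}u(t_1)+\int_{t_1}^{t_2}\!\!\int_{B_4}v\,dxdt .\]
Note that $\Sigma^*$ is finite. Let $B_{4r}(y)\subset B_4$. The ball $B_{2r}(y)$ is covered by $\gamma$ balls $B_{r/2}(y')$ with $B_{2r}(y')\subset B_4$, whence $r^N\Sigma(y,2r)\le\gamma\Sigma^*$. Rescaling \eqref{preH} to the pair $B_r(y)\subset B_{2r}(y)$, we get
\[\frac{r^{N+2}}8\sup_{B_r(y)}u(t_2)+\Lambda r^N\Sigma(y,r)\le\gamma\Sigma^*+\gamma\Lambda^{N+1}\mathcal I .\]
Choose $\Lambda=2\gamma$ and take the supremum over $(y,r)$. This gives $\Sigma^*\le\gamma\mathcal I$. The case $y=0$, $r=1$ of the last display is then \eqref{H}.\qed

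\section{Proof of the $L^1$-$L^\infty$ estimates}\label{S:sup}

In the next two lemmas we assume \eqref{growth}, and $u_j$ is a smooth non-negative solution to \eqref{EQ} with the nonlinearity $\vp_j$. No constant depends on $j$.

\subsection*{From the mass to the time integral}

\begin{lemma}\label{potential}
Let $D=B_R$ with $R\le4\rho$. Let $u_j$ solve \eqref{CD} with $\mu=0$ and $\|u_0\|_1\le m_o$, and let $0<\tau<T$. There is $\sigma=\sigma(N,\vp,\rho,\tau,m_o)$ such that
\[\int_\tau^T\vp_j(u_j)\,dt\le\sigma\,G1+\int_0^T\cP g(t)\,dt\qquad\text{in }D .\]
\end{lemma}

\begin{proof}
Let $\sigma\ge1$, $\tau_n=2^{-n-1}\tau$ and $t_n=(1-2^{-n})\tau$. Define bounded functions by
\[\nu_0=u_0,\qquad\nu_{n+1}=\Big(\vp_j^{-1}\big(G\nu_n/\tau_n\big)-\sigma\Big)_+ .\]
With $V(t)=\int_0^t\vp_j(u_j)$, we claim that
\begin{equation}\label{barrier}
Gu_0-V(t_n)\le G(\sigma+\nu_n).
\end{equation}
This is clear for $n=0$. Assume it for $n$, and for $0\le s\le\tau_n$ set
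\[z(s)=Gu_0-V(t_n+s)-G(\sigma+\nu_{n+1})-(1-s/\tau_n)\,G\nu_n .\]
Then $z(0)\le0$, and
\[\partial_sz=G\nu_n/\tau_n-\vp_j(u_j(t_n+s))\le\vp_j(\sigma+\nu_{n+1})-\vp_j(u_j(t_n+s))=:a .\]
With $b=u_j(t_n+s)-\sigma-\nu_{n+1}$ we have $a_+b_+=0$. By \eqref{P},
\[Gb-z=\int_0^{t_n+s}\cP g\,dt+(1-s/\tau_n)\,G\nu_n\in\cC .\]
Lemma \ref{MP} gives $z(\tau_n)\le0$, which is \eqref{barrier} for $n+1$.

The Green operator maps $L^1$ into weak $L^q$. Together with \eqref{phij}, this gives
\[\|\nu_{n+1}\|_1=\int_\sigma^\infty\big|\{G\nu_n>\tau_n\vp_j(s)\}\big|\,ds\le C(N,q,\rho)\,\frac{2^{nq}}{\tau^q}\bigg(\int_\sigma^\infty\frac{ds}{\vp(s)^q}\bigg)\|\nu_n\|_1^q .\]
By \eqref{growth} and Lemma \ref{fast}, we can fix $\sigma$ so large that $\|\nu_n\|_1\to0$. Then \eqref{barrier} yields $V(\tau)\ge Gu_0-\sigma G1$. It remains to subtract this from $V(T)\le Gu_0+\int_0^T\cP g\,dt$.
\end{proof}

\subsection*{Intrinsic Geometry: from the time integral to the supremum}

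\begin{lemma}\label{intrinsic}
Suppose that $u_j$ is a solution in $\overline B_{2\rho}\times[-2\tau,0]$, and that for some $K>0$
\[\int_{-2\tau}^0\vp_j(u_j(x,t))\,dt\le K\qquad\text{for all }x\in B_{2\rho}.\]
Then $u_j\le C(N,\vp,\rho,\tau,K)$ in $B_\rho\times[-\tau,0]$.
\end{lemma}

\begin{proof}
For $M\ge4\gamma_o$ so large that $\vp(M/4\gamma_o)>0$, define the intrinsic cylinders
\[\mathcal Q_M(y,s)=\overline B_{16r}(y)\times[s-\theta,s],\qquad r=r(M)=\Big(\frac{4\gamma_oK}M\Big)^{\frac12},\qquad\theta=\theta(M)=\frac{130\,\gamma_o^2K}{\vp(M/4\gamma_o)} .\]
We claim that, if $\mathcal Q_M(y,s)\subset B_{2\rho}\times[-2\tau,0]$, then
\begin{equation}\label{doubling}
u_j(y,s)\ge M\quad\Longrightarrow\quad\max_{\mathcal Q_M(y,s)}u_j\ge2M .
\end{equation}
Suppose that $u_j<2M$ in this cylinder. Inequality \eqref{H} with radius $4r$ gives
\[\int_{s-\theta}^s\sup_{B_{4r}(y)}\vp_j(u_j)\,dt\le\gamma_o(32r^2M+K)\le129\,\gamma_o^2K<\theta\,\vp_j(M/4\gamma_o).\]
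Hence $u_j(s')\le M/4\gamma_o$ in $B_{4r}(y)$ at some time $s'\in(s-\theta,s)$. We apply \eqref{H} again, on $(s',s)$ with radius $r$, and obtain
\[u_j(y,s)\le M/4+\gamma_oK/r^2=M/2 .\]
This proves \eqref{doubling}.

By \eqref{growth}, $\frac s2\vp(s)^{-q}\le\int_{s/2}^s\vp^{-q}\to0$, so $\vp(s)\ge s^{1/q}$ for large $s$. We can therefore fix $M$, depending only on $N,\vp,\rho,\tau,K$, such that
\[\sum_{i\ge0}16\,r(2^iM)<\rho,\qquad\sum_{i\ge0}\theta(2^iM)<\tau .\]
If $u_j\ge M$ at a point of $B_\rho\times[-\tau,0]$, repeated use of \eqref{doubling} produces, for every $i$, a point of $B_{2\rho}\times[-2\tau,0]$ where $u_j\ge2^iM$. This is impossible, since $u_j$ is bounded.
\end{proof}

\subsection*{Proof of Theorem \ref{main} concluded}
Let $u^k$ be as in \eqref{monotone}, and let $u^k_j$ be its smooth approximations. For large $j$, their data satisfy \eqref{datasize} with $3\mathcal M$ in place of $2\mathcal M$. The Poisson kernel of $B_R(x_o)$ is at most $\gamma\rho^{1-N}$ at points of $B_{2\rho}(x_o)$. Lemma \ref{potential} therefore gives
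\[\int_{t_o-2\tau}^{t_o}\vp_j(u_j^k)\,dt\le K(N,\vp,\rho,\tau,\mathcal M)\qquad\text{in }B_{2\rho}(x_o).\]
By Lemma \ref{intrinsic}, the functions $u^k_j$ satisfy \eqref{supest} with a constant independent of $j$ and $k$. Letting $j\to\infty$ and then $k\to\infty$, we get \eqref{supest} for $u$. The local square integrability of $\nabla\vp(u)$ now follows from Theorem \ref{gradient}.

For the last assertion we use the following theorem of Sacks \cite{Sac}; see also \cite[Chap.~1]{DaK}.
\begin{quote}
Let $\beta\in C^1(\R)$ with $\beta(0)=0$ and $\beta'>0$. Suppose that $0<c_1(\delta)\le\beta'(s)\le c_2(\delta)$ for $\delta\le|s|\le1/\delta$ and all $\delta\in(0,1)$. Then classical solutions to $\partial_t\beta(v)=\Delta v$ have an interior modulus of continuity that depends only on $N$, on the functions $c_1,c_2$, and on bounds for $|v|$ and $|\beta(v)|$.
\end{quote}
If $\vp$ is locally bi-Lipschitz on $(0,\infty)$, the odd extensions of $\vp_j^{-1}|_{[0,\infty)}$ satisfy these conditions uniformly in $j$. Hence the functions $\vp_j(u_j^k)$ are locally equicontinuous in $B_\rho(x_o)\times(t_o-\tau,t_o)$, and their iterated limit $\vp(u)$ is continuous. Since $\vp$ is strictly increasing, $u$ is continuous too.\qed

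\subsection*{Proof of Theorem \ref{necessity}}
Let $D=B_1$ and $T=4$. As \eqref{growth} fails, $\int_n^\infty(3\vp(s)+n)^{-q}ds=\infty$ for every $n\ge1$. The set where the Green function with pole at the origin exceeds a large number $\lambda$ has measure comparable to $\lambda^{-q}$. By Fatou's lemma, we can choose $f_n=|B_{r_n}|^{-1}\chi_{B_{r_n}}$ with $r_n<1/2$ so small that
\begin{equation}\label{fn}
\int_n^\infty\big|\{x\in B_{1/2}:2^{-n}Gf_n(x)>3\vp(s)+n\}\big|\,ds\ge1 .
\end{equation}
Set $f=\sum_n2^{-n}f_n\in L^1(D)$.

Problem \eqref{CD} has a solution whenever $g=0$ and $u_0,\mu$ are integrable functions. Indeed, the solutions with truncated data increase, their mass is bounded by Lemma \ref{regular}, and $V\le H$.

Let $w$ be the solution with source $f(x)$ and zero initial and lateral data, so that $Gw(t)+V(t)=t\,Gf$. Comparing $w$ with its translates in time, we see that it is non-decreasing in $t$. Fix a good time $t_1\in(1,2)$. Let $u$ be the solution in $D\times(0,1)$ with initial datum $w(t_1)$ and with $\mu=0$, $g=0$. It is a distributional solution to \eqref{EQ}, and $u\le w(t_1+\cdot)$ by Theorem \ref{comparison}.

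Suppose that $u$ is locally bounded. Then $Gu(\tau)\le C$ in $B_{1/2}$, for some good time $\tau\in(0,1)$ and some constant $C$. For a.e. $t\in(3,4)$ it follows that, in $B_{1/2}$,
\[3\vp(w(t))\ge V(3)\ge V(t_1)+\int_0^\tau\vp(u)\,ds=V(t_1)+Gw(t_1)-Gu(\tau)\ge Gf-C .\]
For $n\ge C$, the set in \eqref{fn} is thus contained in $\{w(t)>s\}$. Hence $\int_D(w(t)-n)_+dx\ge1$ for all large $n$, which contradicts $w(t)\in L^1(D)$.\qed

\section{Proof of the irregularity of sign-changing solutions}\label{S:sign}

In this section $\vp(s)=|s|^{m-1}s$, and the constants may depend on $m$ and $p$. We look for a compactly supported $U$ with $\partial_tU=\vp(\Delta U)$. Write $\cL U=(\Delta U,\partial_tU)$, and for $z=(s,y)\in\R^2$ set
\[[z]=|s|+|y|^{1/m},\qquad\omega(z)=|y-\vp(s)|\,[z]^{p-m}.\]
The function $\omega$ is continuous and vanishes exactly on the graph of $\vp$. Both $\omega$ and $[\,\cdot\,]^p$ are even, and homogeneous of degree $p$ under $(s,y)\mapsto(\theta s,\theta^my)$. By homogeneity and uniform continuity on compact sets, for each $\e>0$ there is $C_\e$ with
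\begin{equation}\label{omega}
|\omega(z+\xi)-\omega(z)|\le\e[z]^p+C_\e[\xi]^p .
\end{equation}

A \emph{laminate} starting from $z$ is a probability measure obtained from $\delta_z$ by finitely many splittings. Each splitting replaces an atom by two atoms on a horizontal or vertical line, with the same total mass and barycenter.

\begin{lemma}\label{stair}
There is $\gamma_1\ge1$ such that from every $z\in\R^2$ starts a laminate $\nu$ with
\[\int\big([z'-z]^p+2\gamma_1\,\omega(z')\big)\,d\nu(z')\le\gamma_1\,\omega(z).\]
\end{lemma}

\begin{proof}
Fix $\lambda$ for which the expression in \eqref{pm} exceeds $p$. For $\kappa\ge1$ let
\[\pi(\kappa)=\frac{\lambda^m+1}{\lambda^m\kappa^m+1}\cdot\frac{\lambda\kappa+1}{\lambda\kappa+\kappa}.\]
Then $\pi(1)=1$ and $-\pi'(1)=\frac{m\lambda^m}{1+\lambda^m}+\frac1{1+\lambda}>p$. So we can fix $\kappa>1$ such that $\pi=\pi(\kappa)$ satisfies $\pi\kappa^p<1$. Put
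\[a_n=2\max\{1,1/\lambda\}\,\kappa^n,\qquad z_n=\big(-a_n,(\lambda a_n)^m\big).\]

If $z$ is on the graph, take $\nu=\delta_z$. Otherwise, by symmetry and homogeneity, we may assume that $[z]=1$ and $\omega(z)=y-\vp(s)\in(0,2]$. Split $z$ vertically between $(s,\vp(s))$ and $(s,(\lambda a_0)^m)$. The second point receives mass at most $\gamma\omega(z)$. Split it horizontally between $(\lambda a_0,(\lambda a_0)^m)$, which is on the graph, and $z_0$.

The same two moves, with $a_{n+1}$ in place of $a_0$, split $z_n$ into two points of the graph and $z_{n+1}$. The point $z_{n+1}$ receives exactly the fraction $\pi$ of the mass of $z_n$. Let $\nu_n$ be the laminate obtained by stopping at $z_n$. Then
\[\int[z'-z]^pd\nu_n\le\omega(z)^{\frac pm}+\gamma\omega(z)\sum_{i=0}^n(\pi\kappa^p)^i\le\frac{\gamma_1}2\omega(z),\qquad\int\omega\,d\nu_n\le\gamma(\pi\kappa^p)^n\omega(z),\]
with $\gamma_1$ independent of $n$ and $z$. It suffices to take $n$ large.
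\end{proof}

By a box we mean an open rectangle of $\R^{N+1}$ with sides parallel to the axes.

\begin{lemma}\label{realize}
Let $\Xi\ge0$ be continuous on $\R^2$, and let $\nu$ be a laminate starting from $z$. For every box $Q'$ and every $\delta>0$ there is $\psi\in C_c^\infty(Q')$ with
\[|\psi|\le\delta,\qquad\fint_{Q'}\Xi(z+\cL\psi)\,dxdt\le\int\Xi\,d\nu+\delta .\]
\end{lemma}

\begin{proof}
We use induction on the number of splittings. If there are none, take $\psi=0$. Otherwise let $z=\theta z^1+(1-\theta)z^2$ be the first splitting. Then $\nu=\theta\nu^1+(1-\theta)\nu^2$, where $\nu^i$ is a laminate starting from $z^i$ with fewer splittings.

Let $\alpha_i$ be the component of $z^i-z$ in the direction of the splitting. Choose a smooth $1$-periodic function with mean zero and values between $\alpha_1$ and $\alpha_2$. We require it to equal $\alpha_1$ and $\alpha_2$ on intervals of length close to $\theta$ and $1-\theta$. Write it as $\vartheta''$ if the splitting is horizontal, and as $\vartheta'$ if it is vertical, with $\vartheta$ periodic. Let $\eta\in C_c^\infty(Q';[0,1])$ equal one on a box of almost full measure. In the two cases set, respectively,
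\[\psi_0=h^{-2}\eta\,\vartheta(hx_1),\qquad\psi_0=h^{-1}\eta\,\vartheta(ht).\]
For large $h$ we have $|\psi_0|\le\delta/2$, and $z+\cL\psi_0$ stays within distance one of the segment joining $z^1$ and $z^2$. Moreover, $z+\cL\psi_0$ equals $z^1$ or $z^2$ on finitely many disjoint boxes. These fill fractions of $Q'$ as close as we wish to $\theta$ and $1-\theta$. We add to $\psi_0$, in each of these boxes, the function given by the inductive hypothesis with $\delta/2$.
\end{proof}

\subsection*{Proof of Theorem \ref{signed} concluded}
Let $Q=(0,1)^{N+1}$. We claim that for each $U\in C_c^\infty(Q)$ and $\delta\in(0,1)$ there is $\psi\in C_c^\infty(Q)$ with $|\psi|\le\delta$ and
\begin{equation}\label{improve}
\iint_Q[\cL\psi]^p+2\gamma_1\iint_Q\omega\big(\cL U+\cL\psi\big)\le\gamma_1\iint_Q\omega(\cL U)+\delta .
\end{equation}
Divide $Q$ into small boxes, and let $\bar z$ equal on each of them the value of $\cL U$ at its center. In each box we use Lemmas \ref{stair} and \ref{realize} with $\Xi(z')=[z'-\bar z]^p+2\gamma_1\omega(z')$. This gives \eqref{improve} with $\bar z$ in place of $\cL U$ and $\delta/2$ in place of $\delta$. In particular, $\iint_Q[\bar z+\cL\psi]^p$ is bounded independently of the mesh. By \eqref{omega}, replacing $\bar z$ with $\cL U$ costs at most $\delta/2$ when the mesh is fine. The claim follows.

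Start from $U_0\in C_c^\infty(Q)$ with $\max U_0=1$, and define $U_{n+1}=U_n+\psi_n$ by \eqref{improve} with $\delta=4^{-n-1}$. Then
\[\iint_Q\omega(\cL U_n)+\iint_Q[\cL\psi_n]^p\le C\,2^{-n}.\]
Hence $U_n$ converges uniformly to a function $U\not\equiv0$ supported in $\overline Q$. Also $\Delta U_n\to\Delta U$ in $L^p(\R^{N+1})$ and $\partial_tU_n\to\partial_tU$ in $L^{p/m}(\R^{N+1})$. By Fatou's lemma $\omega(\cL U)=0$ a.e., that is, $\partial_tU=\vp(\Delta U)$. So $u=\Delta U$ is a distributional solution. It is not zero, because $U\not\equiv0$ has compact support.

Suppose that $u\ge-c$ for some $c>0$. Let $U_\e$ be a mollification of $U$, and put $u_\e=\Delta U_\e$ and $v_\e=\partial_tU_\e$. Then
\[\iint u_\e v_\e\,dxdt=-\frac12\iint\partial_t|\nabla U_\e|^2\,dxdt=0 .\]
We apply Fatou's lemma to $(u_\e+c)(v_\e+c^m)\ge0$ on a bounded neighborhood of $\overline Q$. Since $u_\e$ and $v_\e$ converge in $L^1$, we get $\iint|u|^{m+1}\le0$, a contradiction. The same argument applies to $-u$.\qed

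\section{Appendix}

\subsection*{Energy Estimates - Testing with negative powers}

\begin{lemma}
Let $u_j\ge0$ be smooth, with $\partial_tu_j\ge\Delta v_j$ and $v_j=\vp_j(u_j)$. For $\alpha\in(0,1)$ and every smooth compactly supported $\zeta$,
\begin{equation}\label{negative}
\iint\frac{|\nabla v_j|^2}{(1+v_j)^{1+\alpha}}\,\zeta^2\,dxdt\le\frac2\alpha\iint u_j\,|\partial_t\zeta^2|\,dxdt+\frac4{\alpha^2}\iint(1+v_j)\,|\nabla\zeta|^2\,dxdt .
\end{equation}
\end{lemma}

\begin{proof}
Multiply by $(1+v_j)^{-\alpha}\zeta^2$, and let $\Psi(s)=\int_0^s(1+\vp_j)^{-\alpha}\le s$. Integration by parts gives
\[\alpha\iint\frac{|\nabla v_j|^2\zeta^2}{(1+v_j)^{1+\alpha}}\le-\iint\Psi(u_j)\,\partial_t\zeta^2+2\iint\frac{\zeta\,\nabla v_j\cdot\nabla\zeta}{(1+v_j)^{\alpha}} .\]
Young's inequality on the last term yields \eqref{negative}.
\end{proof}

\subsection*{Bounded solutions - Proof of Lemma \ref{regular}}
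The regularized problems have smooth solutions by \cite[Chap.~V]{LSU}, and these depend monotonically on the data. By the maximum principle and \eqref{phij},
\[0\le u_j\le\max\{k,\sup u_0\}+T\sup\mu .\]
Along a subsequence, $u_j\rightharpoonup u$ and $v_j=\vp_j(u_j)\rightharpoonup v$ weakly$^*$ in $L^\infty(D_T)$. By \eqref{negative}, $\nabla v_j$ is bounded in $L^2_{loc}$. The equation and the Aubin--Lions lemma then give $u_j\to u$ in $L^2_{loc}(0,T;W^{-1,2}_{loc}(D))$. Hence $u_jv_j\to uv$ in the sense of distributions.

Passing to the limit in $(v_j-\vp_j(s))(u_j-s)\ge0$, we find $(v-\vp(s))(u-s)\ge0$ a.e., for all rational $s\ge0$. As $\vp$ is continuous and $v\ge0$, this forces $v=\vp(u)$. It follows that the non-negative functions $(\vp(u_j)-\vp(u))(u_j-u)$ tend to zero in $L^1_{loc}$. Since $\vp$ is uniformly continuous on bounded sets, $v_j\to\vp(u)$ in measure, and hence in $L^2(D_T)$.

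The identity \eqref{P} passes to the limit. If $g=0$, then $\partial_nv_j\le0$ on the lateral boundary, and integrating the equation gives the bound on the mass.\qed

\subsection*{Algebraic Lemma}

\begin{lemma}[{\cite[Chap.~I, Lemma 4.1]{DB}}]\label{fast}
Let $C,\alpha>0$ and $b>1$, and let the numbers $y_n\ge0$ satisfy $y_{n+1}\le Cb^ny_n^{1+\alpha}$. If $y_0\le C^{-1/\alpha}b^{-1/\alpha^2}$, then $y_n\to0$.
\end{lemma}

\end{document}
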